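\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Infinitely many solutions for the prescribed boundary mean curvature problem in $\mathbb B^N$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem
\[
\begin{cases}
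-\Delta u=0,\quad u>0&\text{in }\mathbb B^N,\\
\frac{\partial u}{\partial\nu}+\frac{N-2}2u=\frac{N-2}2\widetilde K(x)u^{2^\#-1}&\text{on }\mathbb S^{N-1},
\end{cases}
\]
with $2^\#=\frac{2(N-1)}{N-2}$. Let $\widetilde K$ be smooth and positive, with a local maximum of order $m<N-2$ along an arbitrary closed submanifold of positive dimension. We prove that there are infinitely many positive solutions, with unbounded energy. \textbf{No symmetry} is assumed. This establishes a conjecture of Wang and Zhao for maxima of order $m<N-2$. The range is sharp: for each $m\ge\max\{2,N-2\}$ and each dimension of the submanifold, we give an example with exactly one solution.
\end{abstract}

\section{Introduction}

A basic question of conformal geometry asks which functions on the boundary of a compact manifold are mean curvatures of scalar-flat metrics in a given conformal class. For constant functions we refer to Escobar \cite{E1} and Marques \cite{M}. On the Euclidean ball $\mathbb B^N$, $N\ge3$, the metric $u^{4/(N-2)}|dx|^2$ is scalar-flat with boundary mean curvature $\widetilde K$ exactly when
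\begin{equation}\label{ball}
\begin{cases}
-\Delta u=0,\quad u>0&\text{in }\mathbb B^N,\\
\frac{\partial u}{\partial\nu}+\frac{N-2}2u=\frac{N-2}2\widetilde Ku^{2^\#-1}&\text{on }\mathbb S^{N-1}.
\end{cases}
\end{equation}
The exponent $2^\#=\frac{2(N-1)}{N-2}$ is critical. There is also an obstruction: by the Kazdan--Warner identity \cite{E2},
\begin{equation}\label{KW}
\int_{\mathbb S^{N-1}}(Y\cdot\nabla\widetilde K)\,u^{2^\#}=0
\end{equation}
for each conformal vector field $Y$ of the sphere. Existence criteria in low dimensions can be found in \cite{ACA,DMA,EG}, and for nearly constant $\widetilde K$ in \cite{CXY}.

A conformal map onto the half-space turns \eqref{ball} into
\begin{equation}\label{half}
\begin{cases}
\Delta u=0,\quad u>0&\text{in }\R^N_+,\\
\frac{\partial u}{\partial\nu}=Ku^{2^\#-1}&\text{on }\partial\R^N_+=\R^{N-1},\\
u\in D^{1,2}(\R^N_+).
\end{cases}
\end{equation}
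For $K=1$, Li and Zhu \cite{LZ} proved that the solutions, even without the last condition, are the bubbles
\[
U_{x,\e}(y)=\left[\frac{(N-2)\e}{(\e+y_N)^2+|\bar y-x|^2}\right]^{\frac{N-2}2},\qquad x\in\R^{N-1},\ \e>0 .
\]

Adapting the work of Wei and Yan \cite{WY} on scalar curvature, Wang and Zhao \cite{WZ} found infinitely many non-radial solutions of \eqref{half} when $N\ge5$, $K$ is radial, and
\[
K(r)=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta}),\qquad c_0,\theta>0,\quad 2\le m<N-2 .
\]
They conjectured, as Wei and Yan had for their equation, that there are infinitely many solutions whenever the maximum set of $K$ is a manifold without boundary of dimension $1\le\ell\le N-2$.

The later constructions known to us keep a rotational symmetry, at least to leading order. Peng, Wang and Wei \cite{PWW} treated scalar curvatures invariant under the rotations of a plane, and Bian, Chen and Yang did the same for \eqref{half}; see \cite[Remark 2]{BPV}. For scalar curvature, Li, Wei and Yang allowed a non-radial remainder of order greater than $m+2$, with a radial leading term; see \cite[Section 1]{JP}. In the other direction, Ji and Pu \cite{JP} recently disproved the Wei--Yan conjecture by an example with $m=N-2$, whose maximum set is a round hypersphere and whose solution set is finite, possibly empty. They point out that their argument adapts to \eqref{half}. This leaves two questions.

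\medskip
\noindent\textit{Q1: Is the conjecture true for $m<N-2$, with no symmetry of $K$ or of its maximum set?}

\smallskip
\noindent\textit{Q2: Does it fail for all larger $m$ and all $\ell$?}
\medskip

We answer both affirmatively. Let $M\subset\R^{N-1}$ be a smooth, compact, connected submanifold without boundary, of dimension $1\le\ell\le N-2$. We assume that \textit{$K$ is positive and bounded, and that, uniformly for $y\in M$ and $z\perp T_yM$,}
\begin{equation}
K(y+z)=1-(1+o(1))\,|z|_y^m\qquad\text{as }z\to0, \tag{K}\label{K}
\end{equation}
\textit{where $|\cdot|_y$ is any continuous family of norms on the normal spaces of $M$.} The value $1$ is a normalization. We also use the condition
\begin{equation}
\text{near $M$, the function $K$ is $C^1$ and has no critical point off $M$.}\tag{K$'$}\label{K'}
\end{equation}

\begin{theorem}\label{t1}
Let $N\ge4$ and $\frac{2(N-2)}{N-1}<m<N-2$. If \eqref{K} and \eqref{K'} hold, then \eqref{half} has infinitely many solutions. Moreover:
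\begin{itemize}
\item[(a)] If $K$ is smooth near $M$, then \eqref{K'} follows from \eqref{K}, and the energies of the solutions are unbounded.
\item[(b)] If $K$ is radial and $M=\{|x|=r_0\}$, then \eqref{K'} is not needed, and the solutions are non-radial.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge3$, $1\le\ell\le N-2$ and $m\ge\max\{2,N-2\}$. For $\xi=(\xi',\xi'')\in\mathbb S^{N-1}\subset\R^{\ell+1}\times\R^{N-1-\ell}$, put
\[
\widetilde K=1-\eta f,\qquad f(\xi)=\int_0^{|\xi''|^2}\bigl(s(1-s)\bigr)^{\frac{m-2}2}\,ds .
\]
If $\eta>0$ is small, then \eqref{ball} has exactly one solution, and it is invariant under $O(\ell+1)\times O(N-1-\ell)$.
\end{theorem}

\begin{remark}
Since $\frac{2(N-2)}{N-1}<2$, part (b) contains \cite[Theorem 1.1]{WZ}. Smaller values of $m$, which cannot occur for $K\in C^2$, are not treated here. Neither are maxima whose order varies with the point or the normal direction.
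\end{remark}

\begin{remark}
After projection from a point of $\{\xi'=0\}$, the function in Theorem \ref{t2} satisfies \eqref{K} and \eqref{K'}, and its maximum set is an $\ell$-sphere. So the bound $m<N-2$ is sharp for every $\ell$. In particular, for nondegenerate (Morse--Bott) closed manifolds of maxima, the conjecture holds if and only if $N\ge5$.
\end{remark}

To describe the proof of Theorem \ref{t1}, we take a large integer $k$ and set
\[
\gamma=\frac{m(N-2)}{N-2-m}>2,\qquad \delta=k^{1-\gamma},\qquad
e_{ij}=\Bigl(\frac{\e_i\e_j}{\e_i^2+\e_j^2+|x_i-x_j|^2}\Bigr)^{\frac{N-2}2}.
\]
We shall deduce Theorem \ref{t1} from the following statement.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t1}, for every large $k$ problem \eqref{half} has a solution
\[
u_k=\sum_{j=1}^{k'}U_{x_j,\e_j}+\phi_k,\qquad 1\le k'\le k,
\]
where $\phi_k\to0$ in $D^{1,2}(\R^N_+)$ and
\[
\sum_j\bigl(\dist(x_j,M)+\e_j\bigr)^m+\sum_{i<j}e_{ij}\le C\delta .
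\]
In case (a), $k'\to\infty$. In case (b), $k'=k$ and $k\e_j\to0$.
\end{theorem}

The number of bubbles is the large parameter, as in \cite{WY,WZ}. Without symmetry we cannot prescribe their positions. We therefore carry out the reduction for all configurations of small total interaction, including clusters and towers. The topology of $M$ then gives a min-max class in which the bubbles lie along curves of bounded length. Its level exceeds the energy of $k$ free bubbles by a positive amount $O(\delta)$. A weighted dilation keeps the deformation inside the region where the reduction is valid. Some bubbles may be lost in the limit, but we show that not all are.

The bubble calculus, including the use of weights that increase with the concentration, goes back to Bahri \cite{B}. The idea of playing the interaction of many bubbles against topology is due to Bahri and Coron \cite{BC}. Lemma \ref{weighted} is a quantitative form of Shneiberg's stability argument \cite{S}. For Theorem \ref{t2} we follow \cite{JP} in taking a flat, nearly constant function and excluding blow-up by \eqref{KW}. The blow-up analysis uses the Pohozaev method of \cite{Li,JLX}.

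Section \ref{s2} contains the error estimates, and Section \ref{s3} solves the projected problem. The reduced functional is studied in Section \ref{s4}. Theorems \ref{t3} and \ref{t1} are proved in Section \ref{s5}, and Theorem \ref{t2} in Section \ref{s6}. The energy expansion and the estimates for one or two bubbles are in the Appendix.

\section{Preliminary Estimates}\label{s2}

We write
\[
n=N-1,\qquad a=\frac{N-2}2,\qquad p=2^\#-1=1+\frac1a,\qquad\theta=\frac{p-1}2 .
\]
Thus $p+1=n/a$, and $p\le2$ for $N\ge4$. Unless stated otherwise, integrals and Lebesgue norms are taken over $\R^n$.

Let $H$ be the space of harmonic functions in $D^{1,2}(\R^N_+)$, identified with their traces. Its scalar product is $\la u,v\ra=\int v|D|u$, where $|D|=(-\Delta_{\R^n})^{1/2}$, and $|D|^{-1}$ is convolution with $c|y|^{-2a}$. The nonzero critical points of
\[
I(u)=\frac12\|u\|^2-\frac1{p+1}\int Ku_+^{p+1}
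\]
are weak solutions of \eqref{half}; see \cite{Ch} for their regularity. For $|t|\le\frac14$ put
\[
\|u\|_t=\||D|^tu\|,\qquad \frac1{r_t}=\frac{a-t}n,\qquad\frac1{s_t}=\frac1{r_t}+\frac1n .
\]
By Sobolev's inequality, $\|u\|_{L^{r_t}}\le C\|u\|_t$ and $\||D|^{-1}g\|_t\le C\|g\|_{L^{s_t}}$.

Let $A=\frac1{2n}\int U_{0,1}^{p+1}$. For $q=(x,\e)$ with $\rho(q):=\dist(x,M)+\e$ less than a small fixed $\rho_0$, define
\begin{gather*}
\kappa(q)=\frac{\int KU_q^{p+1}}{\int U_q^{p+1}},\qquad\omega(q)=\int|K-\kappa(q)|U_q^{p+1},\\
V_q=\kappa(q)^{-a}U_q,\qquad h(q)=I(V_q)-A=A\bigl(\kappa(q)^{-2a}-1\bigr).
\end{gather*}
Then $|D|V_q=\kappa(q)V_q^p$, and $h\asymp\rho^m$ by Lemma \ref{one}.

A configuration $\mathbf q=(q_j)$ consists of at most $k$ such parameters. A subscript $j$ means evaluation at $q_j$. With the constant $B>0$ of Lemma \ref{two}, set
\[
P=\sum_jh_j,\qquad E=B\sum_{i<j}e_{ij},\qquad e_j=\sum_{i\ne j}e_{ij}.
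\]
In Sections \ref{s2}--\ref{s4} we work in
\[
\cD=\{\mathbf q:\ P<L\delta,\ E<2L\delta\},
\]
and we use the weights
\[
t=\frac\tau{2\log k},\qquad w_j=\Bigl(\frac{\delta^{1/m}\log k}{\e_j}\Bigr)^{2t},\qquad\cE=\sum_jw_j(\omega_j+e_j).
\]
The constant $\tau>0$ is fixed in Proposition \ref{field}, and $L$ is fixed afterwards in Section \ref{s5}. We always take $k$ large in terms of both. Then $1\le w_j\asymp\e_j^{-2t}$. The constants in $\ls$, $\asymp$ and $O(\cdot)$ do not depend on $k$ or $\mathbf q$. Unless stated otherwise, $o(\cdot)$ refers to $k\to\infty$ and is uniform in $\mathbf q$.

The approximate solution is $W=\sum_jV_j$. We put
\begin{gather*}
W_j=W-V_j,\qquad S=\sum_jV_jW_j,\qquad T_j=\int V_jW_jS^\theta,\\
R=KW^p-\sum_j\kappa_jV_j^p,\qquad\Gamma_j=W^p-\sum_iV_i^p-pV_j^{p-1}W_j .
\end{gather*}

\begin{lemma}\label{point}
Pointwise on $\R^n$,
\begin{gather*}
W\le\max_jV_j+S^{1/2},\qquad |R|\ls\max_j|K-\kappa_j|V_j^p+S^{p/2},\\
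|\Gamma_j|\ls W_jS^\theta,\qquad W_j^p\le\sum_{i\ne j}V_i^p+CW_jS^\theta .
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $V_j$ is the largest bubble at the given point. Then $W_j^2\le WW_j\le S$. Hence
\[
W^p-V_j^p\le pW^{p-1}W_j\le pS^{p/2},\qquad\sum_{i\ne j}V_i^p\le W_j^p\le S^{p/2}.
\]
This gives the first two claims, and also $0\le W^p-\sum_iV_i^p\le pS^{p/2}$. Apply the last inequality to the family without $V_j$, for any $j$. Its function $S$ is at most $\min\{S,W_j^2\}$, which gives the fourth claim.

If $V_j\ge W_j$, Taylor's formula gives $|\Gamma_j|\ls W_j^p\le W_jS^\theta$. If $V_j<W_j$, then $V_j^2\le S\le4W_j^2$, so $|\Gamma_j|\ls S^{p/2}+V_j^{p-1}W_j\ls W_jS^\theta$.
\end{proof}

\begin{lemma}\label{error}
We have $\sum_jT_j=\|S\|_{L^{r_0/2}}^{1+\theta}=o(E)$, and
\begin{gather}
\|R\|_{L^{s_0}}^2\ls\Bigl(\sum_j\omega_j\Bigr)^{1+\frac1n}+\|S\|_{L^{r_0/2}}^p=o\Bigl(\sum_j\omega_j+E\Bigr),\label{R0}\\
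\sum_jw_jT_j+\|R\|_{L^{s_t}}^2=o(\cE).\label{Rt}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{product}, the triangle inequality and concavity,
\begin{equation}\label{S0}
\|S\|_{L^{r_0/2}}\ls\sum_{i<j}e_{ij}|\log e_{ij}|\ls E\log(k^2/E).
\end{equation}
Since $r_0/2=1+\theta$ and $E\ls k^{1-\gamma}$, the first claim follows.

Put $w_{ij}=\max\{w_i,w_j\}$. Lemma \ref{product} also gives $\|S\|_{L^{r_t/2}}\ls t^{-1}\cE$ and
\[
\Bigl\|\sum_jw_jV_jW_j\Bigr\|_{L^{r_{-\theta t}/2}}\ls\frac1t\sum_{i<j}w_{ij}^{1-\theta}e_{ij}^{1-2\theta t/a}
\ls\frac{\cE^{1-\theta}}t\Bigl(\sum_{i<j}e_{ij}^{1-2t/a}\Bigr)^\theta .
\]
The last sum is $O(k^{4t/a}E^{1-2t/a})=O(\delta)$, because $k^t$ is constant. Since $2/r_{-\theta t}+2\theta/r_t=1$, H\"older's inequality yields $\sum_jw_jT_j\ls t^{-2}\delta^\theta\cE=o(\cE)$.

Next, $U_j^{ps_t}\ls\e_j^{-ts_t}U_j^{p+1}$ and $1<s_t<2$. Therefore
\[
\bigl\|\max_j|K-\kappa_j|V_j^p\bigr\|_{L^{s_t}}^2\ls\Bigl(\sum_j\e_j^{-ts_t}\omega_j\Bigr)^{2/s_t}
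\le\Bigl(\sum_j\e_j^{-2t}\omega_j\Bigr)\Bigl(\sum_j\omega_j\Bigr)^{\frac{1-2t}n}.
\]
Moreover $\|S^{p/2}\|_{L^{s_t}}^2\le\|S\|_{L^{r_0/2}}^{p-1}\|S\|_{L^{r_t/2}}$. These two bounds and Lemma \ref{point} prove \eqref{Rt}. They also hold with $0$ in place of $t$, which proves \eqref{R0}.
\end{proof}

\section{Linearized and nonlinear problem}\label{s3}

Let $Z_{jl}$, $1\le l\le N$, be the components of $\e_j\nabla_{q_j}U_j$. Regarding $I'$ as a gradient in $H$, we consider
\begin{equation}\label{proj}
I'(W+\phi)=\sum_{j,l}c_{jl}Z_{jl},\qquad\la\phi,Z_{jl}\ra=0\quad\text{for all }j,l .
\end{equation}
Write $c_j=(c_{jl})_l$ and $Q_j(\phi)=\int V_jW^{p-2}\phi^2$.

\begin{proposition}\label{nonlinear}
For $\mathbf q\in\cD$, problem \eqref{proj} has a unique solution with $\phi$ in a small fixed ball of $H$. It is $C^1$ in $\mathbf q$, and
\[
\|\phi\|\ls\|R\|_{L^{s_0}},\qquad\sum_jw_j\bigl(Q_j(\phi)+|c_j|^2\bigr)=o(\cE).
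\]
\end{proposition}

We first study the linear operator
\[
\cL(\phi,c)=\Bigl(\phi-|D|^{-1}(pKW^{p-1}\phi)-\sum c_{jl}Z_{jl},\ \bigl(\la\phi,Z_{jl}\ra\bigr)_{j,l}\Bigr),
\]
where vectors $c$ carry the Euclidean norm.

\begin{lemma}\label{linear}
We have $\int W^{p-1}\phi^2\le C\|\phi\|^2$ and $\|\cL\|+\|\cL^{-1}\|\le C$, with $C$ independent of $k$, $\mathbf q$ and $L$.
\end{lemma}

\begin{proof}
On the ball, the problem $|D|\phi=\lambda U_j^{p-1}\phi$ becomes the Steklov problem. Its eigenvalues are thus $1,p,\frac{a+2}a,\dots$, and the first two eigenspaces have the orthogonal bases $\{U_j\}$ and $\{Z_{jl}\}_l$. Also $|Z_{jl}|\ls U_j$ and $\bigl||D|Z_{jl}\bigr|\ls U_j^p$. By Lemma \ref{two}, the Gram matrix of all the $U_j,Z_{jl}$ is diagonal up to $o(1)$ in operator norm.

Fix a small $\sigma>0$. The sets $G_j=\{W_j<\sigma V_j\}$ are disjoint. Outside their union $W\le(1+\sigma^{-1})S^{1/2}$, and on $G_j$ we have $W^{p-1}-V_j^{p-1}\le S^\theta$. Lemmas \ref{point}, \ref{error} and \ref{one} give
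\begin{equation}\label{pot}
\|(K-1)W^{p-1}\|_{L^n}+\Bigl\|W^{p-1}-\sum_j1_{G_j}U_j^{p-1}\Bigr\|_{L^n}=o(1).
\end{equation}

Let $\phi$ be orthogonal to all $U_j,Z_{jl}$, and put $g_j^2=\int_{G_j}U_j^{p-1}\phi^2$. Let $\psi_j$ be the projection of $|D|^{-1}(1_{G_j}U_j^{p-1}\phi)$ onto $\{U_j,Z_{j1},\dots,Z_{jN}\}^\perp$. Then
\[
\la\phi,\psi_j\ra=g_j^2,\qquad\|\psi_j\|^2\le\tfrac a{a+2}g_j^2,
\]
and $|D|\psi_j=U_j^pv_j$ with $|v_j|\le1_{G_j}|\phi|/U_j+Cg_j$. The kernel of $|D|^{-1}$ is positive, and $2|v_i(x)v_j(y)|\le v_i(x)^2+v_j(y)^2$. Hence
\[
\sum_{i\ne j}|\la\psi_i,\psi_j\ra|\le\sum_j\int U_j^pv_j^2\sum_{i\ne j}U_i\le C\sum_j(\sigma+e_j)g_j^2 .
\]
From $\sum g_j^2\le\|\phi\|\,\|\sum\psi_j\|$ we obtain
\[
\sum_jg_j^2\le\bigl(\tfrac a{a+2}+C\sigma+o(1)\bigr)\|\phi\|^2.
\]
Since $\frac{pa}{a+2}<1$, \eqref{pot} shows that the form $\|\phi\|^2-p\int KW^{p-1}\phi^2$ is uniformly positive on such $\phi$. For arbitrary $\phi$, the same argument without projections gives $\int W^{p-1}\phi^2\le C\|\phi\|^2$. This bounds $\cL$.

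Now let $\psi=\sum b_jU_j$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\|\psi\|^4=\Bigl(\int\psi\sum_jb_jU_j^p\Bigr)^2
&\le(1+o(1))\int W^{p-1}\psi^2\cdot\sum_jb_j^2\int U_j^pW\\
&=(1+o(1))\|\psi\|^2\int W^{p-1}\psi^2 .
\end{align*}
So the form is at most $(1-p+o(1))\|\psi\|^2$ on the span of the $U_j$. This remains true after projecting that span onto $\{Z_{jl}\}^\perp$. In $\{Z_{jl}\}^\perp$ we thus have a uniformly negative subspace whose dimension equals the codimension of a uniformly positive one. By the min-max principle, the associated operator has no spectrum in a fixed interval around $0$. Together with the bound on the Gram matrix, this bounds $\cL^{-1}$.
\end{proof}

Let $\cW(\phi,c)=(|D|\phi,(\e_j^{-1}c_j)_j)$. This is a positive self-adjoint operator.

\begin{lemma}\label{weighted}
There is $\tau_0>0$, independent of $L$, such that for $\tau\le\tau_0$
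\[
\|\cW^t\cL^{-1}g\|\ls\|\cW^tg\|,\qquad\sum_jw_jQ_j(\phi)\ls\|\phi\|_t^2 .
\]
\end{lemma}

\begin{proof}
We complexify and put $\cL_z=\cW^z\cL\cW^{-z}$. For real $|s|\le\frac14$ we have $\|Z_{jl}\|_s\asymp\e_j^{-s}$. Also $\|W^{p-1}\|_{L^n}\le Ck$. By the H\"older and Sobolev inequalities, $\cL_z$ is an analytic family with $\|\cL_z\|\le Ck$ for $|\mathrm{Re}\,z|\le\frac14$.

On the imaginary axis, $\cL_z$ is unitarily equivalent to $\cL$. The three lines theorem gives $\|\cL_z\|\le Ck^{4|\mathrm{Re}\,z|}$. By Cauchy's estimate, $\|\partial_z\cL_z\|\le C\log k$ for $|\mathrm{Re}\,z|\le1/\log k$. If $\tau_0$ is small, Lemma \ref{linear} and a Neumann series then give $\|\cL_z^{-1}\|\le C$ for $|\mathrm{Re}\,z|\le t$.

Let $g$ be in the domain of $\cW^t$. The function $\cL_z^{-1}\cW^zg$ is a bounded analytic continuation of $\cW^z\cL^{-1}g$ from the imaginary axis to $0\le\mathrm{Re}\,z\le t$. Applying spectral projections of $\cW$, we see that $\cL^{-1}g$ is in the domain of $\cW^t$ and that $\cW^t\cL^{-1}g=\cL_t^{-1}\cW^tg$. This proves the first bound.

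For the second, consider the analytic family
\[
\phi\mapsto\bigl(\e_j^{-z}(V_jW^{p-2})^{1/2}|D|^{-z}\phi\bigr)_j
\]
from $H$ to $\ell^2(L^2)$. Its norm is $O(1)$ for $\mathrm{Re}\,z=0$, by Lemma \ref{linear}. It is $O(k^{1/2})$ for $0\le s=\mathrm{Re}\,z\le\frac14$, because $V_jW^{p-2}\le V_j^{p-1}$ and $\|V_j^{p-1}\|_{L^{n/(1+2s)}}\ls\e_j^{2s}$. At $z=t$ it is therefore $O(k^{2t})=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
Put $\cN(\phi)=K[(W+\phi)_+^p-W^p-pW^{p-1}\phi]$. Then \eqref{proj} reads
\[
\cL(\phi,c)=\bigl(|D|^{-1}(R+\cN(\phi)),0\bigr).
\]
Since $1<p\le2$,
\begin{gather*}
|\cN(\phi)|\ls\min\{|\phi|^p,W^{p-2}\phi^2\},\\
|\cN(\phi)-\cN(\psi)|\ls(|\phi|+|\psi|)^{p-1}|\phi-\psi| .
\end{gather*}
The contraction principle and Lemma \ref{linear} give existence, uniqueness and the bound on $\|\phi\|$. The implicit function theorem gives the $C^1$ dependence.

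We also have $\|\cN(\phi)\|_{L^{s_t}}\ls\|\phi\|^{p-1}\|\phi\|_t$. By Lemma \ref{weighted}, the iterates starting from $0$, and hence their limit, satisfy $\|\cW^t(\phi,c)\|\ls\|R\|_{L^{s_t}}$. We conclude by \eqref{Rt} and the second bound of that lemma.
\end{proof}

\section{Variational reduction}\label{s4}

Define $F(\mathbf q)=I(W+\phi)-\sum_jA$. If $\partial$ is a component of $\e_j\nabla_{q_j}$, differentiation of the orthogonality conditions gives
\begin{equation}\label{dF}
\partial F=\la I'(W+\phi),\partial V_j\ra-\sum_lc_{jl}\la\partial Z_{jl},\phi\ra .
\end{equation}

\begin{proposition}\label{value}
On $\cD$ we have $\|I'(W+\phi)\|^2\asymp\sum_j|c_j|^2\ls\sum_j|\e_j\nabla_{q_j}F|^2$ and
\[
F=P-E+o(P+E).
\]
\end{proposition}

\begin{proof}
By \eqref{proj} and \eqref{dF}, the vector $(\e_j\nabla_{q_j}F)_j$ is obtained from $c$ by a matrix that is $o(1)$-close to the Gram matrix of the $Z_{jl}$. This gives the first claim. Taylor's formula and Lemma \ref{linear} give $I(W+\phi)-I(W)=O(\|R\|_{L^{s_0}}^2)$. Now use \eqref{R0} and Proposition \ref{energy}.
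\end{proof}

\begin{proposition}\label{gradient}
On $\cD$ we have $\sum_jw_j|\e_j\nabla_{q_j}(F-P+E)|=o(\cE)$.
\end{proposition}

\begin{proof}
With $\partial$ as above,
\begin{align*}
\la I'(W+\phi)-I'(W),\partial V_j\ra={}&\int\bigl(\partial(\kappa_jV_j^p)-pKW^{p-1}\partial V_j\bigr)\phi\\
&-\int\cN(\phi)\,\partial V_j .
\end{align*}
The last integral is $O(Q_j)$. Since $W^{p-1}-V_j^{p-1}\le W^{p-2}W_j$, the first is bounded by a constant times
\begin{equation}\label{lin}
\int\Bigl[(|K-\kappa_j|+\omega_j)V_j^p+W^{p-2}W_jV_j\Bigr]|\phi|\ls(\omega_j+e_j+T_j)^{1/2}Q_j^{1/2}.
\end{equation}
Here we used the Cauchy--Schwarz inequality, the bound $V_j^p/W\le V_jW^{p-2}$, and
\begin{gather*}
\int(|K-\kappa_j|+\omega_j)^2V_j^pW\ls\omega_j+e_j,\\
\int V_jW^{p-2}W_j^2\le\int V_jW_j^p\ls e_j+T_j .
\end{gather*}
In the same way, $|\la\partial Z_{jl},\phi\ra|\ls\int V_j^p|\phi|\ls Q_j^{1/2}$. By \eqref{dF} and Proposition \ref{energy},
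\[
|\partial(F-P+E)|\ls o(e_j)+T_j+Q_j+\bigl(\omega_j+e_j+T_j+|c_j|^2\bigr)^{1/2}Q_j^{1/2}.
\]
Multiply by $w_j$, sum over $j$, and apply \eqref{Rt} and Proposition \ref{nonlinear}.
\end{proof}

A common dilation of all the scales does not increase the interaction inside a tower of bubbles. We therefore dilate smaller bubbles faster. The lower bound on $m$ is what makes this affordable.

\begin{proposition}\label{field}
Assume \eqref{K'}. There are constants $\tau\le\tau_0$ and $0<b_1<b_2$, independent of $L$, and a field $X=\sum_j\beta_j\e_j\partial_{\e_j}$ with smooth $\beta_j>0$, such that on $\cD$
\begin{gather}
XP\le b_1P+o(\delta),\qquad XF\le b_1P-b_2E+o(\delta),\label{X1}\\
XF\le C\sum_jw_j\omega_j-b_2E .\label{X2}
\end{gather}
\end{proposition}

\begin{proof}
Define
\[
2\beta=1-\exp\Bigl(-\frac{\tau(\gamma-1)}a\Bigr),\qquad\beta_j=w_j-1+\beta,\qquad b_1=m\Bigl(\exp\frac\tau m-1+\beta\Bigr).
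\]
As $\tau\to0$,
\[
\frac{2a\beta-b_1}\tau\longrightarrow(\gamma-1)\Bigl(1-\frac m{2a}\Bigr)-1=\frac{m(N-1)}{N-2}-2>0 .
\]
We fix $\tau$ so small that $b_1<2a\beta$, and we fix $b_2\in(b_1,2a\beta)$.

We first estimate $XE$. Let $\e_j\le\e_i$ and $d^2=\e_i^2+\e_j^2+|x_i-x_j|^2$. Then
\[
Xe_{ij}=ae_{ij}\Bigl[\beta_i\Bigl(1-\frac{2\e_i^2}{d^2}\Bigr)+\beta_j\Bigl(1-\frac{2\e_j^2}{d^2}\Bigr)\Bigr],\qquad\frac{\e_j^2}{d^2}\le e_{ij}^{1/a}=o(1).
\]
If $\e_i^2/d^2\le1/\log k$, the bracket is at least $\beta_i+\beta_j-o(w_j)\ge(2\beta-o(1))w_j$. Otherwise
\[
\e_j/\e_i\le e_{ij}^{1/a}\log k\ls\delta^{1/a}\log k,
\]
so that $w_i/w_j\le1-2\beta+o(1)$. The bracket is then at least $w_j-w_i-o(w_j)\ge(2\beta-o(1))w_j$. Consequently
\begin{equation}\label{XE}
XE\ge(2a\beta-o(1))\,B\sum_{i<j}\max\{w_i,w_j\}\,e_{ij}.
\end{equation}

To estimate $XP$, we divide the bubbles into three groups and use Lemma \ref{one}.
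\begin{itemize}
\item If $\e_j\ge k^{-\gamma/m}/\log k$, then $w_j\le\exp(\tau/m)+o(1)$. Hence $Xh_j\le(b_1+o(1))h_j$.
\item On the group $k^{-2\gamma}\le\e_j<k^{-\gamma/m}/\log k$, the weights are bounded and $\sum\e_j^m=o(\delta)$. By H\"older's inequality, $\sum|Xh_j|\ls\sum\e_j\rho_j^{m-1}+o(\delta)=o(\delta)$.
\item On the group $\e_j<k^{-2\gamma}$, we have $\sum|Xh_j|\ls\sum w_j\omega_j\ls\sum\e_j^{1-2t}=o(\delta)$.
\end{itemize}
This proves the bound on $XP$, and shows that $\sum_jw_j\omega_j\ls\delta$. By \eqref{XE} and Proposition \ref{gradient},
\[
XF\le XP-b_2E+o\Bigl(\sum_jw_j\omega_j\Bigr).
\]
Since $|XP|\ls\sum_jw_j\omega_j$, both bounds on $XF$ follow.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t1}}\label{s5}

In Steps 1--4 we assume \eqref{K'} and use configurations of exactly $k$ bubbles. Let $\cP=\{P<L\delta\}$. Define $F^+=\max\{F,0\}$ on $\cD$ and $F^+=0$ on $\cP\setminus\cD$. By Proposition \ref{value}, $F^+$ is continuous on $\cP$, it is at most $2P$, and it vanishes where $E\ge\frac32P$.

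\medskip\noindent\textit{Step 1. A family of configurations.}
Let $\pi:\widetilde M\to M$ be the Riemannian universal cover, with distance $\tilde d$. Fix $o\in\widetilde M$ and a number $r>0$ less than the injectivity radius of $M$. Put
\[
\Delta=\{(y,y')\in\widetilde M^2:\ d_M(\pi y,\pi y')<r\}.
\]
We claim that there are a closed ball $\mathbb D$ of some dimension $d\ge1$, a point $z_0\in\partial\mathbb D$, and a Lipschitz map $g:\mathbb D\to\widetilde M$ with $g(z_0)=o$ and $\pi g=\pi o$ on $\partial\mathbb D$, such that
\begin{equation}\label{class}
z\mapsto(o,g(z))\quad\text{represents a nonzero class in }H_d(\widetilde M^2,\Delta;\mathbb Z).
\end{equation}
If $\pi_1(M)\ne0$, take a path from $o$ to another lift of $\pi o$. The two endpoints in \eqref{class} then lie in different components of $\Delta$. If $\pi_1(M)=0$, then $H_\ell(M)\ne0$. By Hurewicz's theorem, some $g:\mathbb D/\partial\mathbb D\to M$ has $[g]\ne0$ in homology. The set $\Delta$ deformation retracts onto the diagonal, so any class coming from $\Delta$ has equal projections to the two factors. Our class has projections $0$ and $[g]$. This proves the claim.

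Let $\mathbb T=\{0=s_1\le s_2\le\dots\le s_k=1\}$ and $\Sigma=\mathbb D\times\mathbb T\times[\underline\e,\overline\e]$. Here $\overline\e=C_*k^{-\gamma/m}$, and $\underline\e>0$ is chosen in Step 2. To $(z,s,\e)\in\Sigma$ we associate the configuration
\begin{equation}\label{family}
\tilde y_j=g\bigl(z_0+s_j(z-z_0)\bigr),\qquad q_j=(\pi\tilde y_j,\e).
\end{equation}
Then $P\le Ck\e^m\le CC_*^m\delta$. Since $\sum_j|x_{j+1}-x_j|\le C$, at least half of these distances are $O(1/k)$. As $k\overline\e\to0$, at $\e=\overline\e$ we get
\[
E\ge ck(k\overline\e)^{2a}=cC_*^{2a}\delta .
\]
Because $m<2a$, we can fix $C_*$ so that $E\ge2P$ there. Next we fix $C_0$ with $2P\le C_0\delta$ on the family, and set
\[
c_1=\frac{b_2-b_1}2,\qquad C_1=\frac{2b_2C_0}{c_1},\qquad L=C_1+\frac{2b_1C_0}{c_1}+1 .
\]
If $z\in\partial\mathbb D$ or $s\in\partial\mathbb T$, two bubbles coincide, and the configuration lies outside $\cD$. Thus
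\begin{equation}\label{upper}
F^+\le C_0\delta\ \text{ on }\Sigma,\qquad F^+\le Ck\underline\e^m\ \text{ on }\partial\Sigma .
\end{equation}

\medskip\noindent\textit{Step 2. Linking.}
For $\mathbf q\in\cP$, let $y_j$ be the point of $M$ nearest to $x_j$. Consider the configurations with
\begin{equation}\label{barrier}
d_M(y_i,y_j)\ge\frac r{k-1}\quad(i\ne j),\qquad\max_j\e_j=\hat\e .
\end{equation}
They satisfy $E\le C(k)\hat\e^{2a}$ and $P\ge c\hat\e^m$. We fix $\hat\e<\overline\e$ so small that $E\le P/4$ for all of them. Then they satisfy $F^+\ge3b$ for some $b=b(k)>0$. By \eqref{upper}, we can choose $\underline\e<\hat\e$ so that $F^+\le b$ on $\partial\Sigma$.

We claim that every deformation of the family \eqref{family} within $\cP$, fixed on $\partial\Sigma$, meets \eqref{barrier}. Lift the $y_j$ along the deformation to points $\tilde y_j$, starting from \eqref{family}. Define $\Theta:\Sigma\to\widetilde M^2\times\R^{k-1}$ by
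\[
\Theta=\Bigl((\tilde y_1,\tilde y_k),\ \Bigl(\tilde d(\tilde y_1,\tilde y_j)-r\frac{j-1}{k-1}\Bigr)_{1<j<k},\ \max_j\e_j-\hat\e\Bigr),
\]
and let
\[
\mathcal O=(\Delta\times\R^{k-1})\cup\bigl(\widetilde M^2\times(\R^{k-1}\setminus\{0\})\bigr).
\]
If $\Theta\notin\mathcal O$, then $d_M(y_1,y_j)=r\frac{j-1}{k-1}$ for $j<k$, and $d_M(y_1,y_k)\ge r$. This implies \eqref{barrier}. In particular $\Theta(\partial\Sigma)\subset\mathcal O$. It suffices to show that $\Theta$ is nontrivial in homology relative to $\mathcal O$, and this can be checked on the initial family.

On that family, replace $\tilde d(\tilde y_1,\tilde y_j)$ by
\[
(1-\lambda)\,\tilde d(o,\tilde y_j)+\lambda rs_j,\qquad0\le\lambda\le1 .
\]
If the modified map takes a value outside $\mathcal O$, these $k$ numbers are strictly increasing in $j$, so the $s_j$ are distinct. Hence we have a homotopy of maps of pairs. At $\lambda=1$ the map is the product of \eqref{class} with an affine embedding of $\mathbb T\times[\underline\e,\overline\e]$ onto a neighbourhood of $0\in\R^{k-1}$. It is nontrivial by the K\"unneth formula. The claim follows.

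\medskip\noindent\textit{Step 3. Almost critical points.}
We take gradients in the coordinates $(x_j,\log\e_j)$. We claim that for every small $\mu>0$ there is $\mathbf q\in\cD$ with
\begin{equation}\label{PS}
2b\le F\le C_0\delta,\qquad P<C_1\delta,\qquad|\nabla F|\le\mu,\qquad XF\ge-\mu .
\end{equation}
Since $E=P-F+o(\delta)$, \eqref{X1} gives
\begin{equation}\label{shell}
XF\le-c_1P,\quad XP\le2b_1P\qquad\text{if }P\ge C_1\delta\text{ and }F\le C_0\delta .
\end{equation}

Suppose that the claim fails for some $\mu<c_1C_1\delta$. Near each point of $\{2b\le F^+\le C_0\delta\}$, either $X$ or a constant unit vector decreases $F$ at a rate greater than $\mu$. By \eqref{shell}, the second choice is needed only where $P<C_1\delta$. A partition of unity yields a locally Lipschitz field $\chi X+X'$ on $\cP$ with the following properties:
\begin{itemize}
\item $0\le\chi\le1$, $|X'|\le1$, and $X'=0$ where $P\ge C_1\delta$;
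\item it vanishes on $\{F^+\le b\}$ and never increases $F^+$;
\item it decreases $F$ at rate at least $\mu$ on $\{2b\le F^+\le C_0\delta\}$.
\end{itemize}
Follow its flow from the family \eqref{family}. While $P\ge C_1\delta$, \eqref{shell} gives $\dot P\le-(2b_1/c_1)\dot F$. The total decrease of $F^+$ is at most $C_0\delta$, so $P\le(L-1)\delta$ at all times. Also, $\log\e_j$ decreases at most at unit speed, because $\beta_j>0$. The flow therefore exists for all positive times. It fixes $\partial\Sigma$ and carries the family into $\{F^+\le2b\}$ in finite time. This contradicts Step 2.

\medskip\noindent\textit{Step 4. Passage to the limit.}
We keep $k$ fixed and take a sequence satisfying \eqref{PS} with $\mu\to0$. In this step, $o(1)$ refers to that sequence. We may assume that $x_j\to\bar x_j$, $\e_j\to\bar\e_j\ge0$ and $\phi\rightharpoonup\bar\phi$. By Proposition \ref{value}, $c_{jl}\to0$ and $I'(u)\to0$, where $u=W+\phi$. So the weak limit
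\begin{equation}\label{limit}
u_k=\sum_{\bar\e_j>0}V_{\bar x_j,\bar\e_j}+\bar\phi
\end{equation}
is a critical point of $I$. We have $\|\bar\phi\|^2\ls\delta$ and $\sum_j\|V_j-U_j\|\ls\delta$. Hence $u_k$ has the form stated in Theorem \ref{t3}, provided that some $\bar\e_j$ is positive.

Suppose that all $\bar\e_j$ vanish. Then $w_j\omega_j\ls\e_j^{1-2t}\to0$. By \eqref{X2} and \eqref{PS}, $E\to0$, and then $\|\phi\|\to0$ by \eqref{R0}. Since $2P\ge F\ge2b$, one of the limit points, say $\bar x$, is not on $M$. By \eqref{K'}, $v:=\nabla K(\bar x)\ne0$.

Let $J=\{j:\bar x_j=\bar x\}$. Choose a cut-off $\chi$ on $\overline{\R^N_+}$ that equals $1$ near $\bar x$ and has small support containing no other limit point. Put $\zeta=\sum c_{jl}|D|Z_{jl}$, so that $|D|u=Ku_+^p+\zeta$. Let $\zeta_J$ and $W_J$ be the parts of $\zeta$ and $W$ with $j\in J$. Since $|\nabla_x\kappa|\ls1$, formula \eqref{dF} and an integration by parts give
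\begin{align*}
\sum_{j\in J}v\cdot\nabla_{x_j}F&=\int(\partial_v\zeta)W_J+\int(\partial_v\zeta_J)\phi+o(1)\\
&=\int\partial_v(\chi\zeta)\,u+o(1).
\end{align*}
For the second equality we use two facts. First, $\partial_v(\chi\zeta-\zeta_J)\to0$ in $L^{s_0}$. Second, $\int U_j\,\partial_v|D|Z_{il}\to0$ if $\bar x_i\ne\bar x_j$. Both hold because $|D|Z_{il}$ and its gradient tend to $0$ in $L^{s_0}$ away from $\bar x_i$; for the second, one integrates by parts near $\bar x_i$, where $U_j\to0$ in $C^1$.

By elliptic regularity, $u$ is $C^1$ up to the boundary on the support of $\chi$. Testing its equation with $\chi\partial_vu$ gives
\begin{multline*}
\int_{\R^N_+}\Bigl[(\nabla\chi\cdot\nabla u)\partial_vu-\tfrac12|\nabla u|^2\partial_v\chi\Bigr]\\
=-\frac1{p+1}\int\partial_v(\chi K)u_+^{p+1}-\int\partial_v(\chi\zeta)u .
\end{multline*}
The left side tends to $0$, since $\nabla u\to0$ in $L^2$ on the support of $\nabla\chi$. The last integral tends to $0$ by the preceding formula and \eqref{PS}. Finally, $u_+^{p+1}$ converges to a sum of positive point masses at the $\bar x_j$. We obtain $\partial_vK(\bar x)=|v|^2=0$, a contradiction.

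\medskip\noindent\textit{Step 5. The smooth case.}
Let $K$ be smooth near $M$. Use local coordinates $(y',z)$ centred at a point $y_0\in M$, where $z$ is the normal variable. By \eqref{K} and Taylor's formula, $m$ is an integer and $1-K=\sum_{|\alpha|=m}a_\alpha(y',z)z^\alpha$ with smooth $a_\alpha$. Thus $-z\cdot\partial_zK\asymp|z|^m$, which proves \eqref{K'}. Also $|\partial_{y'}K|\ls|z|^m$. Hence, near $y_0$ and uniformly in $y_0$, the field $Y=y'\cdot\partial_{y'}+z\cdot\partial_z$ satisfies
\begin{equation}\label{Euler}
-Y\cdot\nabla K\ge c\dist(\cdot,M)^m,\qquad Y(y)=y-y_0+O(|y-y_0|^2).
\end{equation}

Suppose that the number $k'$ of bubbles in \eqref{limit} is bounded along a sequence $k\to\infty$. We now use the notation of Sections \ref{s2}--\ref{s4} for the configuration of these $k'$ bubbles, which lies in $\cD$. By uniqueness in Proposition \ref{nonlinear}, $u:=u_k=W+\phi$ with $c_{jl}=0$. So $\nabla F=0$.

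Let $\rho=\rho_1=\max_j\rho_j$. By \eqref{X2}, $E\ls\sum_j\omega_j^{1-2t}\ls\rho^{m-o(1)}$. Then \eqref{S0} and \eqref{R0} give
\begin{equation}\label{small}
\|\phi\|^2+\sum_j(T_j+Q_j)=o(\rho^m).
\end{equation}
Take as origin the point $y_0\in M$ nearest to $x_1$. Fix $\sigma>0$ with $2a(1-2\sigma)>m$. As $k'$ is bounded, there is $\varrho\in[\rho^{2\sigma},\rho^\sigma]$ such that no $x_j$ satisfies $\varrho/2\le|x_j|\le4\varrho$. Let $\chi$ be a standard cut-off between $B_\varrho$ and $B_{2\varrho}$, and write $\chi Y=\chi y+Y_2$. On a fixed fraction of $B_{\e_1}(x_1)$ we have $\dist(\cdot,M)\ge c\rho$. So \eqref{Euler} gives
\begin{equation}\label{lower}
-\int\chi\,(Y\cdot\nabla K)\,u^{p+1}\ge c\rho^m .
\end{equation}
We show that both parts of $\chi Y$ contribute $o(\rho^m)$.

For the first part, test the equation with $\chi(y\cdot\nabla u+au)$. Apart from the integral we want, only terms containing $\nabla\chi$ remain. With the Hardy and Sobolev inequalities for $\phi$, this gives
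\[
\Bigl|\int\chi\,(y\cdot\nabla K)\,u^{p+1}\Bigr|\ls(\rho/\varrho)^{2a}+\|\phi\|^2=o(\rho^m).
\]

For the second part, note that $|\nabla^iY_2|\ls\varrho^{2-i}$ for $i\le2$. Put
\[
\mathcal A\psi=Y_2\cdot\nabla\psi+\frac{\operatorname{div}Y_2}{p+1}\psi,\qquad\mathcal B(\psi,\psi')=\la\mathcal A\psi,\psi'\ra+\la\psi,\mathcal A\psi'\ra .
\]
The equation gives $\mathcal B(u,u)=-\frac2{p+1}\int(Y_2\cdot\nabla K)u^{p+1}$. Extend $Y_2$ to a horizontal field supported in $B_{2\varrho}^+$, with the same bounds. Integration by parts in $\R^N_+$ and Hardy's inequality show that $|\mathcal B(\phi,\phi)|\ls\varrho\|\phi\|^2$. Integration by parts in $\R^n$ gives $\mathcal B(V_j,V_j)=0$ and
\[
\mathcal B(V_j,\psi)=\int f_j\bigl(|D|\psi-pU_j^{p-1}\psi\bigr),\qquad f_j=\mathcal AV_j-Y_2(x_j)\cdot\nabla V_j .
\]
The subtracted term lies in the kernel of $|D|-pU_j^{p-1}$, and it ensures that $|f_j|\ls\varrho V_j$. Hence $|\mathcal B(V_j,V_i)|\ls\varrho e_{ij}$ for $i\ne j$.

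Finally, $|D|\phi=R+\cN(\phi)+pKW^{p-1}\phi$, where
\[
R=\sum_i(K-\kappa_i)V_i^p+K(pV_j^{p-1}W_j+\Gamma_j).
\]
By Lemma \ref{point} and \eqref{lin}, $|\mathcal B(V_j,\phi)|\ls\varrho(\omega_j+e_j+T_j+Q_j)$. With \eqref{small} we conclude that $|\mathcal B(u,u)|\ls\varrho\rho^{m-o(1)}=o(\rho^m)$. This contradicts \eqref{lower}. Therefore $k'\to\infty$.

\medskip\noindent\textit{Step 6. The radial case.}
Here we do not use \eqref{K'}. As in \cite{WZ}, we place the $x_j$ at the vertices of a regular $k$-gon, of radius $r_0+zk^{-\gamma/m}$, and take $\e_j=\lambda k^{-\gamma/m}$. By symmetry, a critical point of $F$ in $(z,\lambda)$ is a critical point of $F$.

On a compact set of parameters $(z,\lambda)\in\R\times(0,\infty)$, these configurations lie in $\cD$ for a suitable $L$, and $\cE\ls\delta$. By Propositions \ref{value} and \ref{gradient} and the proof of Lemma \ref{one}, $F/\delta$ converges in $C^1_{\rm loc}$ to
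\[
B_1\int\frac{|z+\lambda y_1|^m}{(1+|y|^2)^n}\,dy-B_2\lambda^{2a},\qquad B_1,B_2>0 .
\]
This function is even in $z$. Since $1<m<2a$, it has a critical point $(0,\lambda_0)$ that is a nondegenerate minimum in $z$ and a nondegenerate maximum in $\lambda$. By degree theory, $F$ has a critical point nearby for large $k$. Proposition \ref{value} turns it into a solution. Theorem \ref{t3} is proved.\qed

\begin{proof}[Proof of Theorem \ref{t1}]
The measure $u_k^{p+1}dy$ has mass at least $c>0$ in $B_{\e_1}(x_1)$, and $\e_1\to0$. So infinitely many of the $u_k$ are distinct. Part (a) follows from Step 5 and $I(u_k)=\frac1{2n}\|u_k\|^2=(A+o(1))k'$.

In case (b), a radial $u_k$ would have that mass in at least $c/\e_1\gg k$ disjoint balls. This is impossible, since $\int u_k^{p+1}\ls k$ by Lemmas \ref{point} and \ref{error}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

Consider any sequence of solutions $u$ of \eqref{ball} with $\eta\to0$. We pass to subsequences freely. On the sphere, the bubbles are
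\[
\mathcal U_b(\xi)=\Bigl(\frac{1-|b|^2}{|\xi-b|^2}\Bigr)^a,\qquad b\in\mathbb B^N .
\]

\noindent\textit{Step 1. For suitable $b$, we have $u/\mathcal U_b\to1$ uniformly.}
Integrating \eqref{ball} gives
\begin{equation}\label{mean}
\int_{\mathbb S^n}\widetilde Ku^p=\int_{\mathbb S^n}u=|\mathbb S^n|\,u(0).
\end{equation}
In particular $\e:=(\max u)^{-1/a}\le1$. Map the ball to $\R^N_+$ so that a maximum point of $u$ goes to $0$ and the constant $1$ goes to $U=U_{0,1}$. After rescaling by $\e$, we obtain a solution $v$ of \eqref{half} with $v\le v(0)=U(0)$ and $K(y)=1-\eta f(\e y)$, where $f$ is read in the new coordinates. By elliptic estimates and \cite{LZ}, $v\to U$ in $C^1_{\rm loc}$.

We claim that $v/U\to1$ uniformly on $B^+_{\Lambda/\e}$ for every fixed $\Lambda$. Otherwise, for some fixed $\sigma\in(0,1)$, there is a first radius $R\le\Lambda/\e$ at which $|v/U-1|$ reaches $\sigma$, and $R\to\infty$. From $v(y)=c\int|y-z|^{-2a}Kv^p\,dz$ and $v\le2U$ on $B_R^+$, we get
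\begin{equation}\label{green}
R^{2a}v(Ry)\to(2a)^a|y|^{-2a}+G(y)\qquad\text{in }C^1_{\rm loc}(\{0<|y|<1,\ y_N\ge0\}).
\end{equation}
Here $G\ge0$ is harmonic, with zero Neumann data.

In fact $G(0)>0$. Suppose first that $R^av$ is bounded on $\{R/2\le|y|\le2R\}\cap\R^n$. Harnack's inequality then extends \eqref{green} across $|y|=1$. The definition of $R$ gives $G\not\equiv0$, and so $G(0)>0$. In the remaining case, the usual point selection gives $y_1\in\R^n$ with $R/4<|y_1|<4R$, such that $r=v(y_1)^{-1/a}=o(R)$ and $v\le Cv(y_1)$ on $B_r(y_1)\cap\R^n$. By Harnack's inequality and the boundedness of $v$, we have $\int_{B_r(y_1)}v^p\ge cr^a\ge c'$. The representation formula again gives $G(0)>0$.

Multiply the equation by $y\cdot\nabla v+av$ and by the horizontal derivatives of $v$, and integrate over $B^+_{R/2}$. By \eqref{green}, the half-sphere contributes $-(cG(0)+o(1))R^{-2a}$ to the first identity, with $c>0$, and $O(R^{-n})$ to the others. The terms on $\partial B_{R/2}\cap\R^n$ are $O(R^{-n})$. Thus
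\begin{equation}\label{poh}
\Bigl|\int_{B_{R/2}}(y\cdot\nabla K)v^{p+1}\Bigr|\ge cR^{-2a},\qquad\Bigl|\int_{B_{R/2}}\nabla K\,v^{p+1}\Bigr|\ls R^{-n}.
\end{equation}
Let $d$ be the distance from the maximum point to $\{\xi'=0\}\cup\{\xi''=0\}$. Then $|\nabla f(0)|\asymp d^{m-1}$. For $|z|\le\Lambda$ and any $\sigma'>0$,
\[
|\nabla f(z)-\nabla f(0)|\le C|z|(d+|z|)^{m-2}\le\sigma'd^{m-1}+C_{\sigma'}|z|^{2a-1},
\]
because $m\ge2a$. The second bound in \eqref{poh} therefore gives $\eta\e d^{m-1}\ls R^{-n}+\eta\e^{2a}$. Since $\int|y|^{2a}U^{p+1}<\infty$, the first bound gives
\[
R^{-2a}\ls\eta\e d^{m-1}+\eta\e^{2a}\ls R^{-n}+\eta R^{-2a}.
\]
This is impossible, and the claim is proved.

Back on the ball, let $\mathcal U_b$ correspond to $U_{0,\e}$. By the claim, $u/\mathcal U_b\to1$ at the centre, and uniformly on the sphere outside caps $\mathcal C$ that shrink to the antipode of the maximum point. Comparing \eqref{mean} for $u$ and for $\mathcal U_b$, we find $\int_{\mathcal C}u^p=o(\e^a)$. As $u\le\e^{-a}$, it follows that $\int_{\mathcal C}u^{p+1}\to0$. Hence $u-\mathcal U_b\to0$ in $L^{p+1}(\mathbb S^n)$.

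Apply the conformal automorphism that turns $\mathcal U_b$ into $1$. The transformed solutions tend to $1$ in $L^{p+1}$, and their curvatures tend to $1$ uniformly. By Moser iteration and elliptic estimates, the solutions converge uniformly. This completes Step 1.

\medskip\noindent\textit{Step 2. We have $b\to0$.}
Let $e$ be a unit vector in one of the factors $\R^{\ell+1}$ and $\R^{N-1-\ell}$. Identity \eqref{KW} with $Y=e-(e\cdot\xi)\xi$ reads
\begin{equation}\label{KW2}
\int_{\mathbb S^n}(e\cdot\xi)\,g_e(\xi)\,u^{p+1}=0 .
\end{equation}
Here $g_e=|\xi''|^2(|\xi'||\xi''|)^{m-2}$ for the first factor, and $g_e=|\xi'|^2(|\xi'||\xi''|)^{m-2}$ for the second.

If $|b|$ stays away from $0$, we can choose $e$ with $e\cdot b\ge c>0$. The reflection $\xi^*=\xi-2(e\cdot\xi)e$ preserves $g_e$, and
\[
|\xi^*-b|^2\ge(1+c\,e\cdot\xi)\,|\xi-b|^2\qquad\text{for }e\cdot\xi>0 .
\]
By Step 1, the integral in \eqref{KW2} is at least
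\[
\int_{\{e\cdot\xi>0\}}(e\cdot\xi)\bigl(c'e\cdot\xi-o(1)\bigr)\,g_e\,\mathcal U_b^{p+1}.
\]
The integrand is negative only where $e\cdot\xi=o(1)$, and there $\mathcal U_b^{p+1}\ls(1-|b|^2)^n$. On the other hand, $\mathcal U_b^{p+1}\ge4^{-n}(1-|b|^2)^n$ everywhere. So the integral is eventually positive, a contradiction. We have shown that all solutions tend uniformly to $1$ as $\eta\to0$.

\medskip\noindent\textit{Step 3. Existence and uniqueness near $1$.}
For $g\in C(\mathbb S^n)$, let $\mathcal Tg$ be the trace of the harmonic function $v$ with $\partial_\nu v+av=ag$. The operator $\mathcal T$ is compact, and it equals $a/(a+i)$ on spherical harmonics of degree $i$. Let $\Pi$ be the projection onto degree one. Every solution of \eqref{ball} satisfies
\[
(1-\Pi)\bigl(u-\mathcal T(\widetilde Ku^p)\bigr)=0,
\]
together with the $N$ equations \eqref{KW2} for the coordinate vectors $e$.

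This system is solved by $(\eta,u)=(0,1)$, and its linearization in $u$ there is Fredholm of index zero. By the first equation, an element of the kernel has the form $\beta\cdot\xi$. The other equations give $(\beta\cdot e)\int(e\cdot\xi)^2g_e=0$, so $\beta=0$. By the implicit function theorem, the system has exactly one solution near $1$ for small $\eta$.

By uniqueness, this solution is invariant under $O(\ell+1)\times O(N-1-\ell)$. In particular it is even, so $\Pi(u-\mathcal T(\widetilde Ku^p))=0$ and it solves \eqref{ball}. Step 2 shows that there is no other solution.\qed

\section{Appendix}

\subsection{Energy expansion of the approximate solution}

\begin{proposition}\label{energy}
On $\cD$ we have $I(W)=\sum_jA+P-E+o(E)$. For each component $\partial$ of $\e_j\nabla_{q_j}$,
\[
\la I'(W),\partial V_j\ra=\partial(P-E)+o(e_j)+O(T_j).
\]
\end{proposition}

\begin{proof}
The definition of $\Gamma_j$ gives
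\[
W^{p+1}=\sum_jV_j^{p+1}+(p+1)\sum_jV_j^pW_j+\sum_jV_j\Gamma_j .
\]
By Lemma \ref{point},
\[
I(W)=\sum_jI(V_j)+\sum_{i<j}\la V_i,V_j\ra-\sum_{i\ne j}\int KV_j^pV_i+O\Bigl(\sum_jT_j\Bigr).
\]
The first claim follows from Lemmas \ref{two} and \ref{error}. Similarly,
\begin{align*}
\la I'(W),\partial V_j\ra={}&\partial h_j+\sum_{i\ne j}\int(\kappa_i-K)V_i^p\,\partial V_j\\
&-p\int KV_j^{p-1}W_j\,\partial V_j-\int K\Gamma_j\,\partial V_j .
\end{align*}
The sum is $o(e_j)$ by Lemma \ref{two}, and the last term is $O(T_j)$. Finally,
\[
pKV_j^{p-1}\partial V_j=\partial(U_j^p)+O\bigl((|K-1|+\rho_j^m)U_j^p\bigr).
\]
So the remaining term is $-\sum_{i\ne j}\partial\la U_i,U_j\ra+o(e_j)=-\partial E+o(e_j)$.
\end{proof}

\subsection{Basic Estimates}

\begin{lemma}\label{one}
Assume \eqref{K} with $1<m<n$. As $\rho=\rho(q)\to0$,
\begin{gather*}
h\asymp\rho^m,\qquad|\e\nabla_q\kappa|+|\e\nabla_qh|\ls\omega\ls\int|K-1|U_q^{p+1}\ls\rho^m,\\
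\e\partial_\e h\le(m+o(1))h,\qquad|\e\partial_\e h|\le C\e\rho^{m-1}+o(h).
\end{gather*}
If $K$ is $C^1$ near $M$, then also $\omega\ls\e$.
\end{lemma}

\begin{proof}
We have $|K-1|\ls\dist(\cdot,M)^m$ on $\R^n$. Also $|\e\nabla_qU_q^{p+1}|\ls U_q^{p+1}$ and $\int\nabla_qU_q^{p+1}=0$. These facts give the chain of inequalities involving $\omega$. If $K$ is $C^1$ near $M$, then $|K(y)-K(x)|\ls|y-x|$ for all $y$, and so $\omega\ls\e$.

Let $\varphi(v)=c(1+|v|^2)^{-n}$ have integral $1$. Then
\[
1-\kappa=\int\bigl(1-K(x+\e v)\bigr)\varphi(v)\,dv .
\]
The derivatives $\e\partial_\e$ and $\e\nabla_x$ of this expression are obtained by replacing $\varphi$ with $-\operatorname{div}(v\varphi)$ and $-\nabla\varphi$.

Take a sequence with $\rho\to0$, and write $x=y+z$ with $y\in M$ and $z$ normal. We may assume that $y\to y_0$, $z/\rho\to\zeta$ and $\e/\rho\to\lambda$, where $|\zeta|+\lambda=1$. Let $v^\perp$ be the normal component of $v$ at $y_0$. By dominated convergence,
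\[
\rho^{-m}(1-\kappa)\to\Psi(\zeta,\lambda):=\int|\zeta+\lambda v^\perp|_{y_0}^m\,\varphi(v)\,dv>0,
\]
and $\rho^{-m}\e\partial_\e(1-\kappa)\to\lambda\partial_\lambda\Psi=O(\lambda)$. The function $\Psi$ is homogeneous of degree $m$, and it is even and convex in $\zeta$. For $\lambda>0$ it follows that
\[
\lambda\partial_\lambda\Psi=m\Psi-\zeta\cdot\nabla_\zeta\Psi\le m\Psi .
\]
Since $h=A(\kappa^{-2a}-1)$, the remaining claims follow.
\end{proof}

\begin{lemma}\label{two}
We have $\la U_i,U_j\ra=g(e_{ij})$, where $g(s)\asymp s$ and $g'(s)\to B>0$ as $s\to0$. Moreover $|\e_j\nabla_{q_j}e_{ij}|\ls e_{ij}$, and
\[
\int|K-1|U_i^pU_j\ls\rho_i^{1/2}e_{ij}.
\]
\end{lemma}

\begin{proof}
The hyperbolic distance $d$ between $q_i$ and $q_j$ satisfies $2\cosh d=e_{ij}^{-1/a}$. This gives the derivative bound. Passing to the ball with $U_i$ as the constant solution, we find
\[
\la U_i,U_j\ra=c\,e_{ij}\int_{\mathbb S^n}(1+\xi_1\tanh d)^{-a}\,d\xi .
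\]
Since $2a<n$, the function $(1+\xi_1)^{-a}$ is integrable. By dominated convergence, as $d\to\infty$ the integral has a positive limit and its derivative in $d$ tends to $0$. This proves the claims on $g$.

Next, $|K-1|U_i^p\ls\rho_i^{1/2}\psi$, where $\psi=(1+|y-x_i|/\e_i)^{1/2}U_i^p$. This function decays like $|y|^{-n-1/2}$, so $|D|^{-1}\psi\ls U_i$. Hence $\int\psi U_j=\int U_j^p|D|^{-1}\psi\ls e_{ij}$.
\end{proof}

\begin{lemma}\label{product}
Let $\e=\min\{\e_i,\e_j\}$ and $0<s\le\frac14$. Then
\begin{gather*}
\|U_iU_j\|_{L^{r_0/2}}\ls e_{ij}|\log e_{ij}|,\qquad\|U_iU_j\|_{L^{r_s/2}}\ls s^{-1}\e^{-2s}e_{ij},\\
\|U_iU_j\|_{L^{r_{-s}/2}}\ls s^{-1}\e^{2s}e_{ij}^{1-2s/a}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $d^2=\e_i^2+\e_j^2+|x_i-x_j|^2$. Let $l(y)$ be the smaller of $\e_i+|y-x_i|$ and $\e_j+|y-x_j|$. The larger is at least $\max\{l,d/2\}$, and so
\[
U_iU_j\ls e_{ij}\,l^{-2a}\min\{1,d/l\}^{2a}.
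\]
Integration in polar coordinates about $x_i$ and $x_j$ bounds the three norms by constant multiples of
\[
e_{ij}\bigl(1+\log(d/\e)\bigr),\qquad s^{-1}e_{ij}\e^{-2s},\qquad s^{-1}e_{ij}d^{2s}.
\]
It remains to note that $d/\e\le d^2/(\e_i\e_j)=e_{ij}^{-1/a}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACA} W. Abdelhedi, H. Chtioui, M. Ould Ahmedou, A Morse theoretical approach for the boundary mean curvature problem on $\mathbb B^4$, J. Funct. Anal. 254 (2008).
\bibitem{B} A. Bahri, \emph{Critical Points at Infinity in Some Variational Problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
\bibitem{BPV} L. Battaglia, Y. Pu, G. Vaira, Infinitely many solutions for a boundary Yamabe problem, arXiv:2503.06192.
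\bibitem{CXY} S.-Y. A. Chang, X. Xu, P. C. Yang, A perturbation result for prescribing mean curvature, Math. Ann. 310 (1998).
\bibitem{Ch} P. Cherrier, Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes, J. Funct. Anal. 57 (1984).
\bibitem{DMA} Z. Djadli, A. Malchiodi, M. Ould Ahmedou, The prescribed boundary mean curvature problem on $\mathbb B^4$, J. Differential Equations 206 (2004).
\bibitem{E1} J. F. Escobar, Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary, Ann. of Math. 136 (1992).
\bibitem{E2} J. F. Escobar, Conformal metrics with prescribed mean curvature on the boundary, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem{EG} J. F. Escobar, G. Garcia, Conformal metrics on the ball with zero scalar curvature and prescribed mean curvature on the boundary, J. Funct. Anal. 211 (2004).
\bibitem{JP} W. Ji, Y. Pu, Finitely many solutions for the prescribed scalar curvature problem at the critical flatness order, arXiv:2610.32707.
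\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions, J. Eur. Math. Soc. 16 (2014).
\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, part I, J. Differential Equations 120 (1995).
\bibitem{LZ} Y. Y. Li, M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995).
\bibitem{M} F. C. Marques, Existence results for the Yamabe problem on manifolds with boundary, Indiana Univ. Math. J. 54 (2005).
\bibitem{PWW} S. Peng, C. Wang, S. Wei, Constructing solutions for the prescribed scalar curvature problem via local Pohozaev identities, J. Differential Equations 267 (2019).
\bibitem{S} I. Ya. Shneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, Mat. Issled. 9 (1974).
\bibitem{WZ} L. Wang, C. Zhao, Infinitely many solutions for the prescribed boundary mean curvature problem in $\mathbb B^N$, Canad. J. Math. 65 (2013); arXiv:1202.0120.
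\bibitem{WY} J. Wei, S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, J. Funct. Anal. 258 (2010).
\end{thebibliography}

\end{document}
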